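\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\polylog}{\operatorname{polylog}}

\begin{document}

\title{Estimating Entire Posteriors by Query-Optimal Quantum Bayesian Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tracing a wafer defect pattern to its cause requires the posterior probabilities of many competing explanations. Li \emph{et al.} recently proposed estimating them one at a time by amplitude estimation. In this letter, we estimate them together and determine the cost of doing so. Consider a posterior with $K$ entries, each at least of order $1/K$, evidence of probability $P_x$, relative error $\epsilon$ and failure probability $\delta$. We lower the number of calls to the network circuit from $O\big(K^{3/2}\ln(2/\delta)/(\epsilon\sqrt{P_x})\big)$ to $O\big((K+\sqrt K\ln(2/\delta))/(\epsilon\sqrt{P_x})\big)$, and we prove that this is optimal in all four parameters. For an arbitrary positive posterior we give upper and lower bounds that match whenever $\epsilon=O(1/\sqrt{\log K})$. The method also removes the logarithm of the dimension that remains in the best multivariate quantum mean estimator, given a bound on the variance.
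\end{abstract}

\maketitle

\textit{Introduction.---}A wafer passes through hundreds of processing steps, and a fault in any of them can leave a pattern of failed chips. Engineers use the observed pattern to decide which steps to inspect. A Bayesian network makes this decision quantitative by assigning a posterior probability to each combination of faults. Rare faults can be costly, so every entry of this table is wanted with small relative error.

Low, Yoder and Chuang showed that a quantum computer draws a posterior sample with quadratically fewer trials than rejection sampling~\cite{low}. Li, Li, Li and Liu replaced sampling by amplitude estimation~\cite{bhmt}, which improves the dependence on the relative error from $1/\epsilon^2$ to $1/\epsilon$, and applied the method to wafer bin maps~\cite{li}. Their algorithm treats the entries of the table separately.

Multivariate estimators offer a way to share this work. They build on quantum gradient estimation~\cite{jordan,gaw} and were developed by van Apeldoorn~\cite{va} and by Cornelissen, Hamoudi and Jerbi~\cite{chj}. The sharpest bound we know is due to Tang~\cite{tang}. For $K$ coordinates it carries a factor $\ln(K/\delta)$, because each coordinate must be made reliable enough for a union bound. Tang leaves the removal of $K$ from this logarithm open.

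In this letter, we give an inference algorithm without that factor. The logarithm of $K$ disappears, and the logarithm of $1/\delta$ multiplies only the cost of the single hardest entry. We prove matching lower bounds for both terms. Table~\ref{tab} compares the results.

\begin{table}[h]
\caption{Queries, in units of $P_x^{-1/2}$, that make all $K$ entries correct simultaneously when each entry is $\Omega(1/K)$. The first four rows are derived in Appendix~\ref{prev}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ll}
Quantum rejection sampling~\cite{low} & $O(K\ln(K/\delta)/\epsilon^2)$\\
Entrywise amplitude estimation~\cite{li} & $O(K^{3/2}\ln(K/\delta)/\epsilon)$\\
Multivariate estimation~\cite{va,chj} & $O(K/\epsilon)$ times logarithmic factors\\
Multivariate estimation~\cite{tang} & $O(K\ln(K/\delta)/\epsilon)$\\
This work, upper and lower bound & $\Theta\big((K+\sqrt K\ln(2/\delta))/\epsilon\big)$
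\end{tabular}
\end{ruledtabular}
\end{table}

\textit{Bayesian networks and their quantum circuits.---}Consider a network with $N$ binary variables and maximum indegree $m$. Controlled rotations applied in topological order give a circuit $\mathcal Q$ of $O(N2^m)$ gates with $\mathcal Q|0\rangle=\sum_q\sqrt{P(q)}\,|q\rangle$~\cite{low,li}. A \emph{query} is one use of $\mathcal Q$ or $\mathcal Q^\dagger$, possibly controlled. Gate counts refer to arbitrary one- and two-qubit gates.

Let $\mathcal X=x$ be the evidence and $\mathcal Y$ the set of target variables. We write
\begin{equation}
K=2^{|\mathcal Y|},\qquad P_x=P(\mathcal X=x),\qquad p_y=P(\mathcal Y=y|\mathcal X=x),\qquad L=\ln(2/\delta).
\end{equation}
We assume that $P_x$ and all $p_y$ are positive. Nothing else about them is known in advance. With the entries sorted as $p_{\min}=p_{(1)}\le\dots\le p_{(K)}$, the costs depend on
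\begin{equation}
H=\sum_y\frac1{p_y},\qquad J=\sum_{k=1}^K\frac1{\sqrt{k\,p_{(k)}}}.
\end{equation}
The bound $\sum_{k\le K}k^{-1/2}\le2\sqrt K$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{Jbound}
J\le2\sqrt{K/p_{\min}},\qquad J\le\sqrt{(1+\ln K)H}.
\end{equation}

\textit{Simultaneous amplitude estimation.---}Suppose a circuit $A$ prepares a state $|\psi\rangle$, and we want the probabilities $a_y=\langle\psi|\Pi_y|\psi\rangle$ of mutually exclusive events. Assume for now that upper bounds $u_y\ge a_y$ are known. As in gradient estimation, we attach to each event a pointer with integer momentum $k_y$. The phase $\exp(i\sum_yk_ya_y/u_y)$ turns every pointer by its own angle $a_y/u_y$. Two ingredients make this scheme optimal.

The first is the pointer state. The usual choice, including the sine state of optimal phase estimation~\cite{bw}, has bounded momentum and tails in angle. Among many such pointers, some give wrong readings. We confine the angle and allow tails in momentum. No reading can then be wrong, and the tails are harmless if the cost depends only on the sum $\sum_yk_y^2/u_y$. A weak Gaussian damping makes this sum exponentially unlikely to be large, while leaving the angles almost confined.

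The second is a circuit that applies $e^{i\langle\psi|Z|\psi\rangle}$ at a cost set by $\|Z|\psi\rangle\|$, with an additive price for precision. We use the generalized Grover operator of Kothari and O'Donnell~\cite{ko}, which also underlies Ref.~\cite{tang}. Its eigenphase is only approximately a function of the mean. Its scattering phase, in the sense of Ref.~\cite{fgg}, is an exact function of the mean, so we send a wave packet through a chain of these operators.

Such a chain is a transducer in the framework of Belovs, Jeffery and Yolcu~\cite{bjy}. High-precision implementations of transducers were given in Refs.~\cite{cgwz,an}, and An \emph{et al.}~\cite{an} also invert a Cayley transform by signal processing inside a transducer. Their general conversion multiplies the cost by the logarithm of the precision. We prove the additive bound needed here directly.

Together, the two ingredients give $|\tilde a_y-a_y|\le\gamma u_y$ for all $y$ at once with
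\begin{equation}\label{sim}
O\Bigg(\frac1\gamma\Bigg[\sqrt{\sum_y\frac1{u_y}}+\frac L{\sqrt{u_{\min}}}\Bigg]\Bigg)
\end{equation}
uses of $A^{\pm1}$. This is Theorem~\ref{t1} of Appendix~\ref{stat}.

\textit{Optimal quantum Bayesian inference.---}The inference algorithm has three stages. It amplifies the evidence, as in Ref.~\cite{low}. It then finds the order of magnitude of each entry, working from the large entries to the small ones. Finally, it runs one simultaneous estimation and normalizes the result. With probability at least $1-\delta$, every entry has relative error at most $\epsilon$, and the number of queries is
\begin{equation}\label{main}
O\big(R/\sqrt{P_x}\big),\qquad R=\frac1\epsilon\Big(\sqrt H+\frac L{\sqrt{p_{\min}}}\Big)+J .
\end{equation}
This is Theorem~\ref{t2}, proved in Appendix~\ref{up}. Conversely, for every posterior $p$, any algorithm needs
\begin{equation}\label{lower}
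\Omega\Big(\frac1{\epsilon\sqrt{P_x}}\Big(\sqrt H+\frac L{\sqrt{p_{\min}}}\Big)\Big)
\end{equation}
queries on networks whose probabilities lie within a constant factor of $P_xp_y$. This is Theorem~\ref{t3}, proved in Appendix~\ref{lo}.

The two bounds differ only by the term $J$, which pays for the second stage and does not depend on $\epsilon$ or $\delta$. By Eq.~(\ref{Jbound}), it is absorbed for every posterior once $\epsilon=O(|\mathcal Y|^{-1/2})$. It is also absorbed, without this restriction on $\epsilon$, in the worst case over posteriors with a given lower bound on $p_{\min}$.

Reference~\cite{li} states the query count $O\big((2\sqrt2)^{|\mathcal Y|}L/(\epsilon\sqrt{P_x})\big)$. That count requires $p_{\min}=\Omega(2^{-|\mathcal Y|})$, as Appendix~\ref{prev} explains. In the same regime, Eq.~(\ref{main}) replaces $(2\sqrt2)^{|\mathcal Y|}L$ by $2^{|\mathcal Y|}+2^{|\mathcal Y|/2}L$. In particular, a failure probability of $e^{-\sqrt K}$ costs only a constant factor more than a failure probability of $1/3$. At that confidence the saving is of order $K$ over Ref.~\cite{li} and of order $\sqrt K$ over Ref.~\cite{tang}.

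\textit{Consequences for chip yield analysis.---}Take the measured cells of a wafer bin map as the evidence, and let $\mathcal Y$ contain one indicator for each fault mechanism. Cells with missing data are left out of $\mathcal X$. The algorithm returns the posterior of every combination of faults, including mixed defects. Sums of entries inherit the relative error $\epsilon$, so one run also gives every marginal probability and every expected nonnegative repair cost.

Such an algorithm is useful only where exact classical inference is expensive. The wafer models of Ref.~\cite{li} are trees, on which message passing computes each likelihood exactly in $O(N)$ arithmetic operations, even with missing data~\cite{pearl}. We claim no advantage over classical computation for those models. Our results are analytical, and we report no simulations.

\textit{Discussions and Conclusion.---}We have determined, up to a constant factor, the worst-case number of queries needed to estimate a posterior table to relative error. The method also estimates the mean of a random vector of total variance at most $s^2$, to error $\eta$ in every coordinate, with $O(sL/\eta)$ queries in any dimension (Corollary~\ref{c2}). This answers the question of Ref.~\cite{tang} when a variance bound is given.

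Optimality refers to queries, that is, to algorithms that use the network through its circuit, as those of Refs.~\cite{low,li} do. The pointers take $O(K\log R)$ qubits and add $O(RK\polylog(R/\delta))$ gates. No quantum random access memory is assumed. This extra gate count does not depend on $P_x$, so the full saving carries over to gates when the evidence is rare enough that $N2^m/\sqrt{P_x}\ge K\polylog(R/\delta)$. One gap remains in the query bounds. For constant $\epsilon$ and a posterior spread over many unknown scales, $J$ can exceed $\sqrt H$ by a factor of at most $\sqrt{1+\ln K}$. We do not know whether this excess is necessary.

\appendix

\section{Algorithm and Theorems in the Text}\label{stat}

All implied constants are absolute, and $0<\delta\le1/2$ throughout. A \emph{rough estimate} of a probability $a>0$ is a number $\hat a$ with $a\le\hat a\le\min(1,2a)$.

\medskip
\noindent\textbf{Algorithm 1: Estimation of the whole posterior.}
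\begin{enumerate}
\item Compute a rough estimate $\hat P$ of $P_x$ with failure probability $\delta/4$. Let $g$ be the largest odd integer not exceeding $\hat P^{-1/2}$. Let $A$ be $\mathcal Q$ followed by $(g-1)/2$ Grover iterations for the event $\mathcal X=x$. Let $\Pi_y$ project onto $\mathcal X=x,\ \mathcal Y=y$, and write $a_y=\|\Pi_yA|0\rangle\|^2$.
\item Set $u=1$ and let $S$ contain all $y$. While $S\ne\varnothing$, perform the following round with $\delta_S=\delta/(16|S|^3)$.
\begin{enumerate}
\item Compute a rough estimate $\hat a$ of $\sum_{y\in S}a_y$ with failure probability $\delta_S$. Set $u\gets\min(u,\hat a)$.
\item Apply Theorem~\ref{t1} to $S$, with all upper bounds equal to $u$, with $\gamma=1/8$ and with failure probability $\delta_S$.
\item For each $y\in S$ with $\tilde a_y\ge3u/8$, record $u_y=u$ and remove $y$ from $S$. Then set $u\gets u/2$.
\end{enumerate}
\item Apply Theorem~\ref{t1} to all $y$, with the recorded $u_y$, with $\gamma=\epsilon/12$ and with failure probability $\delta/4$. Return $\bar p_y=\tilde a_y/\sum_{y'}\tilde a_{y'}$.
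\end{enumerate}

\begin{theorem}[Simultaneous amplitude estimation]\label{t1}
Let $A|0\rangle=|\psi\rangle$, let $\{\Pi_y\}_{y\in S}$ be known, mutually orthogonal projectors, and let $a_y=\langle\psi|\Pi_y|\psi\rangle$. Suppose that $\gamma\in(0,1]$ and numbers $u_y\in(0,1]$ with $a_y\le u_y$ are given. There is an algorithm whose output, with probability at least $1-\delta$, satisfies $|\tilde a_y-a_y|\le\gamma u_y$ for all $y\in S$. Its number of uses of $A^{\pm1}$ is bounded by Eq.~(\ref{sim}).
\end{theorem}

\begin{theorem}[Quantum Bayesian inference]\label{t2}
Let $0<\epsilon\le1$. With probability at least $1-\delta$, Algorithm 1 returns a table with $|\bar p_y-p_y|\le\epsilon p_y$ for all $y$, after $O(R/\sqrt{P_x})$ queries and
\begin{equation}
O\Big(R\Big[\frac{N2^m}{\sqrt{P_x}}+K\polylog\frac R\delta\Big]\Big)
\end{equation}
gates. Here $R$ is defined in Eq.~(\ref{main}).
\end{theorem}

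\begin{theorem}[Lower bound for every posterior]\label{t3}
Let $p$ be a positive distribution on $K\ge2$ values, and let $0<P_*\le1$, $0<\epsilon\le1/20$ and $\delta\le1/9$. There is a family of Bayesian networks, each satisfying
\begin{equation}\label{fam}
P_*p_y/20\le P(\mathcal X=x,\mathcal Y=y)\le P_*p_y/4\qquad\text{for all }y,
\end{equation}
with the following property. Suppose an algorithm accesses the network only through queries. Suppose that on each member, with probability at least $1-\delta$, it stops within $T$ queries and returns all posterior entries to relative error $\epsilon$. Then $T$ obeys Eq.~(\ref{lower}) with $P_*$ in place of $P_x$.
\end{theorem}

\begin{corollary}[Worst-case complexity]\label{c1}
Let $0<\lambda\le1/(5K)$, $0<P_0\le1/20$, $0<\epsilon\le1/20$ and $\delta\le1/9$. For networks with $p_{\min}\ge\lambda$ and $P_x\ge P_0$, the query complexity of estimating all posterior entries to relative error $\epsilon$ is
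\begin{equation}
\Theta\Big(\frac{\sqrt K+\ln(2/\delta)}{\epsilon\sqrt{\lambda P_0}}\Big).
\end{equation}
\end{corollary}

\begin{corollary}[Multivariate means]\label{c2}
Suppose that measuring a register of $A|0\rangle$ yields a random vector $\mathbf v\in\mathbb R^d$, and that a bound $s^2\ge\operatorname{tr}\operatorname{Cov}(\mathbf v)$ is given. For $0<\eta\le s$, one can estimate $\mathbb E\mathbf v$ to error $\eta$ in all coordinates, with probability at least $1-\delta$, using $A^{\pm1}$ only $O(sL/\eta)$ times.
\end{corollary}

The upper bounds use the following lemma, proved in Appendix~\ref{ph}.

\begin{lemma}[Phase of a mean]\label{l1}
Let $\sigma,r\ge1$, let $\ell\ge1$ be an integer, and let $A|0\rangle=|\psi\rangle$ be a state of $N$ qubits. For Hermitian $Z$ put
\begin{equation}
D=\Big(I+\frac{iZ}{8\sigma}\Big)\Big(I-\frac{iZ}{8\sigma}\Big)^{-1}.
\end{equation}
There is a circuit $W$ with $O(\sigma+r\ell)$ uses of $A^{\pm1}$ and controlled $D^{\pm1}$ such that
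\begin{equation}
\big\|W|0\rangle-e^{i\langle\psi|Z|\psi\rangle}|0\rangle\big\|=O(e^{-\ell/2})
\end{equation}
whenever $\|Z|\psi\rangle\|\le\sigma$ and $\|Z\|\le r\sigma$. Its other gates do not depend on $A$ or $Z$, and they number $O(N)+\operatorname{poly}(\ell,\log(2r\sigma))$ per use.
\end{lemma}

\section{Previously Best Inference Algorithms}\label{prev}

The algorithm of Ref.~\cite{low} spends $O(P_x^{-1/2})$ queries per posterior sample. By the multiplicative Chernoff bound, $O(\ln(K/\delta)/(\epsilon^2p_{\min}))$ samples suffice for the whole table.

The argument of Ref.~\cite{li} arrives at $O(KL/(\epsilon\sqrt{P_xp_{\min}}))$ queries and then substitutes $1/K$ for $p_{\min}$. Since $p_{\min}\le1/K$, this step needs $p_{\min}=\Omega(1/K)$. Theorem~\ref{t3} with $K=2$ shows that no query bound independent of $p_{\min}$ is possible. The confidence $1-\delta$ in that argument applies to each entry separately. A simultaneous guarantee replaces $L$ by $\ln(2K/\delta)$, which is the form shown in Table~\ref{tab}.

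A stronger baseline comes from applying a multivariate estimator to the amplified circuit $A$. References~\cite{va,chj} estimate a distribution to additive error $\eta$ per entry with $O(1/\eta)$ queries up to logarithmic factors, and $\eta=\Theta(\epsilon/K)$ gives the third row of the table. Tang~\cite{tang} estimates a $d$-dimensional mean to error $\sqrt{\operatorname{tr}\operatorname{Cov}}/n$ per coordinate with $O(n\ln(d/\delta))$ queries. The same choice of $\eta$ gives the fourth row.

For a general posterior, grant Tang's estimator scales $u_y=\Theta(a_y)$ for free. Apply it to the random vector whose $y$th coordinate is $1/u_y$ on the event $\Pi_y$ and zero otherwise. This takes
\begin{equation}
O\big(\sqrt H\ln(K/\delta)/(\epsilon\sqrt{P_x})\big)
\end{equation}
queries. Equation~(\ref{Jbound}) gives $R=O\big(\sqrt H\,(L/\epsilon+\sqrt{\ln K})\big)$, so Eq.~(\ref{main}) improves on this baseline for every posterior, although it includes the cost of finding the scales.

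A lower bound $\Omega(K/\epsilon)$ is known for estimating an unconditioned distribution in $\ell_1$ norm with constant confidence~\cite{va,vacgn}. Theorem~\ref{t3} gives the dependence on the individual entries, on the evidence and on $\delta$.

\section{Results Quoted from the Literature}\label{tools}

\emph{Amplitude amplification}~\cite{bhmt}. Suppose an event has probability $\sin^2\vartheta$ and $g$ is odd. Then $(g-1)/2$ Grover iterations multiply the component of the state in that event by $\sin(g\vartheta)/\sin\vartheta$.

\emph{Rough estimation}~\cite[Theorem 3]{ar}. Suppose an event has unknown probability $a>0$. There is an algorithm made of Grover iterations that, with probability at least $1-\delta$, returns a rough estimate of $a$ within $O(\ln(2/\delta)/\sqrt a)$ uses of the circuit and its inverse. This is the cited theorem at constant relative error. Its condition $a<1$ is met by first halving $a$ with an ancilla.

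\emph{Generalized quantum signal processing}~\cite{mw}. Write $\Lambda(w)=\operatorname{diag}(w,1)$. Let $Q$ be a complex polynomial of degree at most $n$ with $|Q|\le1$ on the unit circle. Then there are one-qubit unitaries $C_0,\dots,C_n$ with $\langle0|C_n\Lambda(w)\cdots C_1\Lambda(w)C_0|0\rangle=Q(w)$.

\emph{Bernstein's inequality.} If a trigonometric polynomial of degree at most $n$ is bounded by $1$ on the real line, its $j$th derivative is bounded by $n^j$.

\section{Proof of Theorem~\ref{t1} and Theorem~\ref{t2}}\label{up}

We begin with Theorem~\ref{t1}.

\begin{proof}
Fix an integer $\ell\ge1$ and put
\begin{equation}
B=\sum_y\frac1{u_y},\qquad\sigma^2=\frac{32}{\gamma^2}\Big(B+\frac{\ell^2}{u_{\min}}\Big),\qquad\nu_y=\frac{2\ell}{\sigma^2u_y}.
\end{equation}

\emph{The pointers.} A pointer has basis $|k\rangle$, $k\in\mathbb Z$, with angle wave functions $\langle\theta|k\rangle=e^{-ik\theta}/\sqrt{2\pi}$ on $(-\pi,\pi]$. Multiplication by $e^{ik\varphi}$ turns it by the angle $\varphi$. We pass to finite registers at the end. Let
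\begin{equation}\label{chi}
\chi(\theta)=\sqrt{2/\gamma}\,\cos(\pi\theta/\gamma)\quad\text{for }|\theta|\le\gamma/2,\qquad\chi(\theta)=0\quad\text{otherwise}.
\end{equation}
This state is normalized, and $\langle\chi|k^2|\chi\rangle=\int|\chi'|^2=\pi^2/\gamma^2$. Pointer $y$ starts in the state $\chi_y=\mathcal N_y^{-1/2}e^{-\nu_yk^2/2}\chi$. By Jensen's inequality,
\begin{equation}\label{norm}
\mathcal N_y=\langle\chi|e^{-\nu_yk^2}|\chi\rangle\ge e^{-\pi^2\nu_y/\gamma^2}.
\end{equation}
Let $\Phi=\bigotimes_y\chi_y$.

\emph{The momenta are small.} Call $\mathbf k=(k_y)$ good if $\sum_yk_y^2/u_y\le\sigma^2$. The probability of $\mathbf k$ in $\Phi$ equals its probability in $\bigotimes_y\chi$ multiplied by $\exp(-\sum_y\nu_yk_y^2)/\prod_y\mathcal N_y$. If $\mathbf k$ is not good, the numerator is below $e^{-2\ell}$. By Eq.~(\ref{norm}), the denominator is at least $\exp(-2\pi^2\ell B/(\sigma\gamma)^2)\ge e^{-\ell}$. Hence
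\begin{equation}\label{mom}
\Pr_\Phi[\mathbf k\text{ is not good}]\le e^{-\ell}.
\end{equation}

\emph{The angles are small.} Put $\rho_y=\gamma^2/\nu_y$. The choice of $\sigma$ gives
\begin{equation}
\rho_y\ge16u_yB/\ell+16\ell .
\end{equation}
The operator $e^{-\nu_yk^2/2}$ is the average of $e^{ik\varphi}$ over a centered Gaussian $\varphi$ of variance $\nu_y$. Only rotations with $|\varphi|>\gamma/2$ move any part of $\chi$ outside $[-\gamma,\gamma]$, and they have probability at most $2e^{-\rho_y/8}$. By the triangle inequality, the part of $e^{-\nu_yk^2/2}\chi$ outside $[-\gamma,\gamma]$ has norm at most $2e^{-\rho_y/8}$. Using Eq.~(\ref{norm}), $\rho_y\ge16$ and $e^{-t}\le1/t$, we obtain
\begin{equation}
\Pr_\Phi[|\theta_y|>\gamma]\le4e^{-\rho_y/4}e^{\pi^2/\rho_y}\le8e^{-\rho_y/4}\le\frac{2\ell e^{-4\ell}}{u_yB}.
\end{equation}
The numbers $1/(u_yB)$ sum to one, so
\begin{equation}\label{ang}
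\Pr_\Phi[|\theta_y|>\gamma\text{ for some }y]\le2\ell e^{-4\ell}\le e^{-\ell}.
\end{equation}

\emph{Turning the pointers.} Let $Z_{\mathbf k}=\sum_y(k_y/u_y)\Pi_y$. For good $\mathbf k$,
\begin{equation}
\|Z_{\mathbf k}|\psi\rangle\|^2=\sum_y\frac{a_yk_y^2}{u_y^2}\le\sigma^2,\qquad\|Z_{\mathbf k}\|\le\max_y\frac{|k_y|}{u_y}\le\frac\sigma{\sqrt{u_{\min}}}.
\end{equation}
Apply Lemma~\ref{l1} with $r=u_{\min}^{-1/2}$, where $D$ is formed from $Z_{\mathbf k}$ under the control of the pointers. The operator $D$ is known and needs no use of $A$. The cost is therefore $O(\sigma+r\ell)=O(\sigma)$.

Different values of $\mathbf k$ remain orthogonal. By Lemma~\ref{l1} and Eq.~(\ref{mom}), the resulting state is within $O(e^{-\ell/2})$ of
\begin{equation}
\exp\Big(i\sum_yk_ya_y/u_y\Big)\Phi\otimes|0\rangle .
\end{equation}
In this state pointer $y$ has been turned by $a_y/u_y\in[0,1]$. Measure all angles and return $\tilde a_y=u_y\theta_y$. Since $1+\gamma<\pi$, there is no ambiguity modulo $2\pi$. By Eq.~(\ref{ang}), the probability that some $|\tilde a_y-a_y|$ exceeds $\gamma u_y$ is at most $(e^{-\ell/2}+O(e^{-\ell/2}))^2=O(e^{-\ell})$.

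\emph{Finite registers.} Truncate each pointer to $|k_y|\le\sigma$ and renormalize. This keeps every good $\mathbf k$, so it changes $\Phi$ by $O(e^{-\ell/2})$. Store each pointer in $n=O(\sigma)$ consecutive levels, with $n$ a power of two. To measure its angle, choose $\omega$ uniformly in $[0,2\pi/n)$ and measure in the Fourier basis $n^{-1/2}\sum_ke^{ik(2\pi j/n+\omega)}|k\rangle$, $0\le j<n$. The outcome $2\pi j/n+\omega$, taken modulo $2\pi$, has exactly the distribution of the angle.

Choosing $\ell=\ln(1/\delta)+O(1)$ makes the failure probability at most $\delta$. The cost $O(\sigma)$ is then Eq.~(\ref{sim}).
\end{proof}

We turn to Theorem~\ref{t2}.

\begin{proof}
Call a run correct if every subroutine meets its guarantee, including the cost guarantee of rough estimation. We analyze a correct run first and then bound the probability of an incorrect one.

\emph{Stage 1.} Write $P_x=\sin^2\vartheta$. We have $\sqrt{P_x}\le\vartheta\le\frac\pi2\sqrt{P_x}$ and $\frac13\hat P^{-1/2}\le g\le\hat P^{-1/2}$. Hence $1/\sqrt{18}\le g\vartheta\le\pi/2$, and
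\begin{equation}
a_y=c\,p_y,\qquad c=\sin^2(g\vartheta)\in[1/20,1].
\end{equation}
This stage takes $O(L/\sqrt{P_x})$ queries. Each later use of $A$ takes $O(1/\sqrt{P_x})$ queries.

\emph{Stage 2.} We claim that $a_y\le u$ for all $y\in S$ throughout. This holds initially, and step (a) preserves it. Step (b) has error at most $u/8$. An index that stays in $S$ therefore has $a_y<u/2$, so halving $u$ preserves the claim. An index that leaves satisfies
\begin{equation}\label{scale}
u_y/4\le a_y\le u_y .
\end{equation}
The stage ends because all $a_y$ are positive.

After step (a) we have $u\le2\sum_{y\in S}a_y$, and $\ln(2/\delta_S)=O(L+\sqrt{|S|})$. A round thus uses $A^{\pm1}$ at most $O((\sqrt{|S|}+L)/\sqrt u)$ times, where $u$ is the value in step (b). These values fall by a factor of at least two from round to round. A round with $|S|\ge k$ has $u\ge c\,p_{(k)}$, so the sum of $u^{-1/2}$ over all such rounds is $O(p_{(k)}^{-1/2})$. Using $\sqrt{|S|}\le\sum_{k\le|S|}k^{-1/2}$, we find
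\begin{equation}
\sum_{\text{rounds}}\frac{\sqrt{|S|}+L}{\sqrt u}=O\Big(J+\frac L{\sqrt{p_{\min}}}\Big).
\end{equation}

\emph{Stage 3.} By Eq.~(\ref{scale}) and Theorem~\ref{t1}, this stage uses $A^{\pm1}$ at most $O((\sqrt H+L/\sqrt{p_{\min}})/\epsilon)$ times and gives $|\tilde a_y-a_y|\le\epsilon a_y/3$. Normalization cancels $c$, and
\begin{equation}
1-\epsilon\le\frac{1-\epsilon/3}{1+\epsilon/3}\le\frac{\bar p_y}{p_y}\le\frac{1+\epsilon/3}{1-\epsilon/3}\le1+\epsilon .
\end{equation}
Adding the three stages gives $O(R/\sqrt{P_x})$ queries.

\emph{Failure probability.} Consider the rounds that begin before any subroutine has failed. The first round with a given set $S$ makes $u\le2|S|\max_{y\in S}a_y$. Each round halves $u$, and $u\ge\max_{y\in S}a_y$ as long as $S$ is unchanged. So at most $2+\log_2|S|\le2|S|$ such rounds begin with this set. Since $S$ only shrinks, each size belongs to at most one set in a run. Given the past, a round fails with probability at most $2\delta_S$. Along any history these conditional probabilities sum to at most
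\begin{equation}
\sum_{k\ge1}2k\cdot\frac{2\delta}{16k^3}<\frac\delta2 .
\end{equation}
Stages 1 and 3 add $\delta/4$ each.

\emph{Gates.} A use of $A$ takes $O(N2^m/\sqrt{P_x})$ gates. We have $K\le\sqrt H\le R$, and every call of Theorem~\ref{t1} has $r,\sigma=O(R)$ and $\ell=O(\ln(K/\delta))$. To apply $D$, test the evidence and copy the selected $k_y$ and $u_y$ into a work register with at most $K$ controlled copies. Then compute the angle $2\arctan(k_y/(8\sigma u_y))$, apply it as a phase, and uncompute. With $O(\ell+\log\sigma)$ bits of precision, the total rounding error of a call is $O(e^{-\ell/2})$, which the proof of Theorem~\ref{t1} allows. Thus $D$ takes $O(N+K\polylog(R/\delta))$ gates. A pointer has dimension $O(\sigma)$ and can be prepared and measured with $O(\sigma)$ gates. Adding the other gates of Lemma~\ref{l1} gives the stated count.
\end{proof}

\section{Proof of Theorem~\ref{t3} and the Corollaries}\label{lo}

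The first term of the lower bound comes from a weighted form of the adversary method~\cite{amb}. The second comes from the polynomial method~\cite{beals} with trigonometric polynomials, which Mande and de Wolf used for phase estimation with small error~\cite{mdw}.

\begin{proof}[Proof of Theorem~\ref{t3}]
\emph{The family.} Let $y_*$ be an index with $p_{y_*}=p_{\min}$, and define
\begin{equation}
\pi_y=\frac13\Big(p_y+\frac1{Hp_y}+\mathbf 1[y=y_*]\Big),\qquad t_y=\frac12\sqrt{\frac{P_*p_y}{\pi_y}}\le\frac{\sqrt3}2,\qquad d_y=5\epsilon t_y .
\end{equation}
Give $\mathcal Y$ the prior $\pi$. Add one evidence bit with $P(\mathcal X=1|\mathcal Y=y)=\sin^2\theta_y$, where $\theta_y\in[t_y/2,t_y]$, and take $x=1$. Equation~(\ref{fam}) follows from $t_y^2/5\le\sin^2\theta_y\le t_y^2$. The network circuit is a fixed preparation of the prior followed by
\begin{equation}
V=\sum_y|y\rangle\langle y|\otimes\mathrm{R_Y}(2\theta_y).
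\end{equation}
We may therefore count uses of $V^{\pm1}$, possibly controlled. We stop the algorithm after $T$ queries and defer its measurements.

Suppose two members differ in a single angle $\theta_y$, by at least $d_y$. The derivative of $\ln\sin^2\theta$ is $2\cot\theta\ge1/t_y$ on $(0,t_y]$. So the posterior odds of $y$ against any other value differ between the two members by a factor of at least $e^{5\epsilon}$. A table valid for both would limit this factor to $((1+\epsilon)/(1-\epsilon))^2<e^{5\epsilon}$. Hence the two members have no valid output in common.

\emph{The term $\sqrt H$.} For $b\in\{0,1\}^K$ take $\theta_y=t_y-b_yd_y$. Let $\Psi_b$ be the current state of the algorithm on this member, and let $b^y$ be $b$ with bit $y$ flipped. Define
\begin{equation}
\Gamma=2^{-K}\sum_b\sum_y\frac{|\langle\Psi_b|\Psi_{b^y}\rangle|}{d_y}.
\end{equation}
Initially $\Gamma=\sum_y1/d_y$. At the end each overlap is at most $2\sqrt\delta\le2/3$, because the valid outputs are disjoint. Only queries change $\Gamma$.

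Let $E_y$ project the target register onto $|y\rangle$. The queries for $b$ and $b^y$ commute with $E_y$, agree outside its range, and differ by at most $d_y$ in norm. One query therefore changes $\Gamma$ by at most
\begin{equation}
2^{-K}\sum_{b,y}\|E_y\Psi_b\|\,\|E_y\Psi_{b^y}\|\le2^{-K}\sum_{b,y}\|E_y\Psi_b\|^2=1 .
\end{equation}
Since $\pi_y\ge1/(3Hp_y)$, it follows that
\begin{equation}\label{lb1}
T\ge\frac13\sum_y\frac1{d_y}\ge\frac2{15\epsilon\sqrt{3P_*H}}\sum_y\frac1{p_y}=\Omega\Big(\frac{\sqrt H}{\epsilon\sqrt{P_*}}\Big).
\end{equation}

\emph{The term $L/\sqrt{p_{\min}}$.} Write $t=t_{y_*}$ and $d=d_{y_*}$. Then $2d\le t/2$, and $\pi_{y_*}\ge1/3$ gives $d\le5\epsilon\sqrt{P_*p_{\min}}$. Fix all other angles and vary $\theta=\theta_{y_*}$ over the real line. Let $q(\theta)$ be the probability that the output is valid for the member with $\theta=t$. This is a trigonometric polynomial of degree at most $n=2T$ with values in $[0,1]$. It satisfies $q(t)\ge1-\delta$, and $q\le\delta$ on $[t-2d,t-d]$. Bernstein's inequality gives $nd\ge1-2\delta\ge7/9$.

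Put $h=\lceil4end\rceil=O(nd)$, and interpolate $q$ by an algebraic polynomial at the nodes $t-d-jd/h$, $0\le j\le h$. At the point $t$, the absolute values of the Lagrange basis polynomials sum to at most
\begin{equation}
\sum_{j=0}^h\frac{(2h)^h}{j!\,(h-j)!}=\frac{(4h)^h}{h!}\le(4e)^h .
\end{equation}
By Bernstein's inequality, the interpolation error at $t$ is at most $(2nd)^{h+1}/(h+1)!\le2^{-h-1}\le1/4$. Hence $8/9\le(4e)^h\delta+1/4$, and $h=\Omega(L)$. Therefore
\begin{equation}\label{lb2}
T=\Omega(L/d)=\Omega\Big(\frac L{\epsilon\sqrt{P_*p_{\min}}}\Big).
\end{equation}
Averaging Eqs.~(\ref{lb1}) and (\ref{lb2}) proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
The upper bound follows from Theorem~\ref{t2}, since $H\le K/\lambda$ and $J\le2\sqrt{K/\lambda}$. For the lower bound, apply Theorem~\ref{t3} with $P_*=20P_0$ and with $K-1$ entries of $p$ equal to $5\lambda$. The last entry is then at least $5\lambda$. By Eq.~(\ref{fam}), every member has $P_x\ge P_0$ and all posterior entries at least $\lambda$. The distribution $p$ has $H\ge(K-1)/(5\lambda)$ and $p_{\min}=5\lambda$.
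\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
Draw one sample $\mathbf v_0$ and put $\mathbf v'=(\mathbf v-\mathbf v_0)/(4s)$. By Markov's inequality, with probability at least $14/15$ we have $\|\mathbf v_0-\mathbb E\mathbf v\|_2^2\le15s^2$, and then $\mathbb E\|\mathbf v'\|_2^2\le1$. Prepare $d$ pointers in the undamped state of Eq.~(\ref{chi}) with $\gamma=\eta/(4s)$.

Let $Z_{\mathbf k}$ be the diagonal observable $\mathbf k\cdot\mathbf v'$. The momenta are independent, with mean zero and variance $\pi^2/\gamma^2$. So the average of $\|Z_{\mathbf k}|\psi\rangle\|^2$ over $\mathbf k$ is at most $\pi^2/\gamma^2$. Let $C$ be a large integer constant and put $\sigma=C/\gamma$. Then $\|Z_{\mathbf k}|\psi\rangle\|\le\sigma$ except with probability $\pi^2/C^2$.

Replace by zero all eigenvalues of $Z_{\mathbf k}$ of modulus above $C\sigma^2$. When $\|Z_{\mathbf k}|\psi\rangle\|\le\sigma$, this changes the mean by at most $1/C$. Apply Lemma~\ref{l1} with $r=C\sigma$ and $\ell=C$, at a cost of $O(s/\eta)$. The result is within $O(1/C)$ of the state in which pointer $j$ has been turned by $\mathbb Ev'_j\in[-1,1]$. In that state all readings have error at most $\gamma/2$ with certainty. A sufficiently large momentum cutoff adds an arbitrarily small error and no queries. For large $C$, all coordinates of $\mathbb E\mathbf v$ are thus found to error $\eta$ with probability at least $2/3$.

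Repeat $O(L)$ times and take coordinatewise medians. With probability at least $1-\delta$, more than half of the repetitions are correct in every coordinate, and then so are the medians.
\end{proof}

\section{Proof of Lemma~\ref{l1}}\label{ph}

We first construct a pair of windows. For a $2\pi$-periodic function $E$, write $E_k=\frac1{2\pi}\int_{-\pi}^\pi E(\theta)e^{-ik\theta}d\theta$.

\begin{lemma}[Windows]\label{l2}
Let $0<\Delta\le1$ and $\tau\ge0$, and let $\ell\ge1$ be an integer. There are an integer $M=O(\tau+\ell/\Delta)$ and even real sequences $\alpha$ and $\beta$, supported in $[-M,M]$ and $[-3M,3M]$, with $\|\alpha\|_2\|\beta\|_2\le\sqrt2$. Their convolution $w=\alpha*\beta$ has the following properties for every measurable $2\pi$-periodic $E$ with $|E|\le1$ on the real line.

(i) $|\sum_kw_kE_k|\le\sqrt2$.

(ii) Suppose $E$ extends analytically from $[-\Delta,\Delta]$ to a neighborhood of the disk $|\theta|\le\Delta$, with $|E(\theta)|\le e^{\tau|\Imag\theta|}$ in the disk. Then $|\sum_kw_kE_k-E(0)|\le6e^{-\ell}$.
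\end{lemma}

\begin{proof}
Let $b$ be the least odd integer with $b\ge9/\Delta$, and let $M=\lceil\tau+b\ell\rceil$. For odd $n$ put
\begin{equation}
\mathcal D_n(\theta)=\frac1n\sum_{|k|\le(n-1)/2}e^{-ik\theta}=\frac{\sin(n\theta/2)}{n\sin(\theta/2)}.
\end{equation}
Let $\alpha$ be the coefficients of $\mathcal D_{2M+1}$, and $\beta$ those of $(4M+1)\mathcal D_{4M+1}\mathcal D_b^\ell$. Then $\|\alpha\|_2=(2M+1)^{-1/2}$. The sequence $\beta$ is an average of translates of the indicator of $[-2M,2M]$, so $\|\beta\|_2\le(4M+1)^{1/2}$. Let $\kappa$ be the product of these two trigonometric polynomials. Then $\sum_kw_kE_k=\frac1{2\pi}\int\kappa E$, and (i) follows from the Cauchy--Schwarz inequality and Parseval's identity.

The polynomial $\mathcal D_{2M+1}\mathcal D_b^\ell$ has degree at most $2M$, and its coefficients sum to one. Hence $w_0=1$, and
\begin{equation}
\sum_kw_kE_k-E(0)=\frac1{2\pi}\int_{-\pi}^\pi\sin\big((2M+\tfrac12)\theta\big)\,g(\theta)\,d\theta,\qquad g(\theta)=\mathcal D_{2M+1}(\theta)\mathcal D_b(\theta)^\ell\,\frac{E(\theta)-E(0)}{\sin(\theta/2)}.
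\end{equation}
We have $|\sin(\theta/2)|\ge|\theta|/\pi$ both on $[-\pi,\pi]$ and in the disk. We also have $|\mathcal D_{2M+1}(\theta)|\le e^{M|\Imag\theta|}$, $|\sin(b\theta/2)|\le e^{b|\Imag\theta|/2}$ and $\pi/b\le\Delta/e$. On both sets, therefore,
\begin{equation}
|g(\theta)|\le\frac{2\pi}{|\theta|}\Big(\frac\Delta{e|\theta|}\Big)^\ell e^{2M|\Imag\theta|}.
\end{equation}
The range $\Delta\le|\theta|\le\pi$ contributes at most $2e^{-\ell}/\ell$. On $[-\Delta,\Delta]$, split the sine into its two exponentials. The function $g$ is analytic in the disk, so each integral can be moved to the semicircle of radius $\Delta$ on which its exponential decays. That decay cancels $e^{2M|\Imag\theta|}$, and each semicircle contributes at most $\frac\pi2e^{-\ell}$. The total is at most $(2+\pi)e^{-\ell}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l1}]
Write $\langle\cdot\rangle$ for expectations in $|\psi\rangle$. Put $\mu=\langle Z\rangle$, $\xi=Z/(8\sigma)$ and $\Pi=|\psi\rangle\langle\psi|$. Then $\langle\xi^2\rangle\le1/64$ and $\|\xi\|\le r/8$.

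\emph{Step 1: one scatterer.} Let $G_\pm=(2\Pi-I)D^{\pm1}$, and for $|z|<1$ define
\begin{equation}\label{ret}
f_\pm(z)=\sum_{k\ge0}z^k\,\langle\psi|G_\pm[(I-\Pi)G_\pm]^k|\psi\rangle .
\end{equation}
The coefficient of $z^k$ is the amplitude for a first return to $|\psi\rangle$ after $k+1$ applications of $G_\pm$. We treat $f=f_+$. The function $f_-$ is obtained by changing the sign of $\xi$.

Let $|v\rangle=[I+z(I-\Pi)D]^{-1}|\psi\rangle$. Then $f=\langle\psi|D|v\rangle$, $\langle\psi|v\rangle=1$ and $(I+zD)|v\rangle=(1+zf)|\psi\rangle$. It follows that
\begin{equation}
(1+zf)\,\langle(I+zD)^{-1}\rangle=1 .
\end{equation}
Substitute $z=(1+it)/(1-it)$, so that $(I+zD)^{-1}=\frac12(1-it)(I-i\xi)(I-t\xi)^{-1}$. Solving for $f$ gives
\begin{equation}\label{f}
f=\frac{1+(t+i)h(t)}{1+(t-i)h(t)},\qquad h(t)=\langle\xi(I-t\xi)^{-1}\rangle .
\end{equation}
Thus $f$ is rational. On the unit circle $t$ and $h$ are real, so $|f|=1$ there. Hence $f$ has no pole in the closed unit disk, and its Taylor coefficients are its Fourier coefficients. At $z=1$ we have $t=0$, and
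\begin{equation}\label{phi}
f_\pm(1)=e^{\pm i\phi},\qquad\mu=8\sigma\tan(\phi/2),\qquad|\phi|\le1/4 .
\end{equation}

Now let $z=e^{i\theta}$ with complex $|\theta|\le1/(2r)$. Then $t=\tan(\theta/2)$ satisfies $|t|\le|\theta|\le1/2$ and $\|t\xi\|\le1/2$. Hence $|h|\le2\langle|\xi|\rangle\le1/4$ and $|h'|\le4\langle\xi^2\rangle\le1/16$. The denominator in Eq.~(\ref{f}) has modulus at least $5/8$, and
\begin{equation}
\Big|\frac{df}{d\theta}\Big|=\frac{|1+t^2|\,|h'-h^2|}{|1+(t-i)h|^2}\le\frac25 .
\end{equation}
Integrating vertically from the real axis gives
\begin{equation}\label{grow}
|f_\pm(e^{i\theta})|\le e^{|\Imag\theta|}\qquad\text{for }|\theta|\le1/(2r).
\end{equation}

\emph{Step 2: a chain with phase $\mu$.} Put $\ell'=2\ell+2\lceil\ln\sigma\rceil$ and $s=\lceil\sigma/\ell'\rceil$, so that $s\le\sigma$ and $\sigma/s\le\ell'$. Let
\begin{equation}
E(\varphi)=\exp\big(8i(\sigma/s)\tan(\varphi/2)\big).
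\end{equation}
By Eq.~(\ref{phi}), $E(\phi)=e^{i\mu/s}$. The derivative of $\tan(\varphi/2)$ has modulus at most one for complex $|\varphi|\le1/2$. Hence $|E(\phi+\theta)|\le e^{8\ell'|\Imag\theta|}$ for $|\theta|\le1/4$.

Take $w$ from Lemma~\ref{l2} with parameters $\Delta=1/4$, $\tau=8\ell'$ and $\ell'$. Define $q_0(\varphi)=\sum_kw_kE_ke^{ik\varphi}$. Applying the lemma to translates of $E$ shows that $|q_0|\le\sqrt2$ everywhere and that $q_0(\phi)=e^{i\mu/s}+O(e^{-\ell'})$. Let $q=\frac12(3-|q_0|^2)q_0$. This is a trigonometric polynomial of degree $d=O(\ell')$, and it does not depend on $A$ or $Z$. It satisfies $|q|\le1$ and $q(\phi)=e^{i\mu/s}+O(e^{-\ell'})$.

Generalized signal processing, applied to the polynomial $Q$ with $Q(e^{i\varphi})=e^{id\varphi}q(\varphi)$, supplies gates $C_0,\dots,C_{2d}$. Define
\begin{equation}\label{U}
U(z)=\Lambda(f_-(z))^d\,C_{2d}\Lambda(f_+(z))\cdots C_1\Lambda(f_+(z))\,C_0,\qquad F(z)=\langle0|U(z)^s|0\rangle .
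\end{equation}
The matrix $U(1)$ is unitary and $\langle0|U(1)|0\rangle=q(\phi)$. So $U(1)|0\rangle$ is within $O(e^{-\ell'/2})$ of $e^{i\mu/s}|0\rangle$, and
\begin{equation}\label{F1}
F(1)=e^{i\mu}+O(se^{-\ell'/2})=e^{i\mu}+O(e^{-\ell}).
\end{equation}
The matrix $U(z)^s$ is a product of $n=s(3d+1)=O(\sigma+\ell)$ factors $C^{(j)}\Lambda(f^{(j)}(z))$, numbered from the right. Each $C^{(j)}$ is a one-qubit unitary, and each $f^{(j)}$ is $f_+$, $f_-$ or the constant $1$. Thus $|F|\le1$ on the unit circle, and Eq.~(\ref{grow}) gives $|F(e^{i\theta})|\le e^{n|\Imag\theta|}$ for $|\theta|\le1/(2r)$.

\emph{Step 3: a walk through the chain.} Take a position register $|j\rangle$, one qubit, and the system. Let $G^{(j)}$ be $G_+$, $G_-$ or $I$, according to $f^{(j)}$. Outside $1\le j\le n$, set $G^{(j)}=I$ and $C^{(j)}=I$. One step of the walk consists of two unitaries.
\begin{enumerate}
\item[(a)] If the qubit is $|0\rangle$, apply $G^{(j)}$ to the system.
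\item[(b)] If the system is in $|\psi\rangle$, apply $C^{(j)}$ to the qubit and move from $j$ to $j+1$.
\end{enumerate}
A step needs $O(1)$ uses of $A^{\pm1}$ and controlled $D^{\pm1}$.

The walker always arrives at a site with the system in $|\psi\rangle$. With the qubit in $|1\rangle$, it leaves after one step. With the qubit in $|0\rangle$, Eq.~(\ref{ret}) shows that it leaves after $k+1$ steps with amplitude equal to the coefficient of $z^k$ in $f^{(j)}$. If $z$ marks each extra step, site $j$ therefore contributes the matrix $C^{(j)}\Lambda(f^{(j)}(z))$. Delays at successive sites add, so these matrices multiply. For $j\le0$ and $j'>n$, the amplitude to go from $|j,0,\psi\rangle$ to $|j',0,\psi\rangle$ in $j'-j+k$ steps is thus the coefficient $F_k$ of $z^k$ in $F$. It vanishes for $k<0$.

Take new windows $\alpha,\beta,w$ from Lemma~\ref{l2}, with parameters $\Delta=1/(2r)$, $\tau=n$ and $\ell$. Run the walk for $T=4M+n+1=O(\sigma+r\ell)$ steps. Use the unnormalized input and output states
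\begin{equation}
\sum_a\alpha_a|a-M,0,\psi\rangle,\qquad\sum_{a'}\beta_{a'}|a'-M+T,0,\psi\rangle .
\end{equation}
All input positions are at most $0$, and all output positions exceed $n$. The delay between positions labeled $a$ and $a'$ is $k=a-a'$. By Lemma~\ref{l2} and Eq.~(\ref{F1}), the transition amplitude is
\begin{equation}
\sum_{a,a'}\alpha_a\beta_{a'}F_{a-a'}=\sum_kw_kF_k=e^{i\mu}+O(e^{-\ell}).
\end{equation}
Only $O(T)$ positions are involved, so a cyclic position register of that size suffices.

\emph{Step 4: removing the normalization.} Let the circuit $V$ prepare the normalized input state, run the walk, and undo a preparation of the normalized output state. Let it also rotate one extra qubit so that its amplitude on $|0\rangle$ is $\|\alpha\|_2\|\beta\|_2/2\le1$. Then
\begin{equation}
\zeta=\langle0|V|0\rangle=\tfrac12e^{i\mu}+O(e^{-\ell}).
\end{equation}
With $S_0=I-2|0\rangle\langle0|$, define $W=-VS_0V^\dagger S_0V$. Direct multiplication gives
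\begin{equation}
\langle0|W|0\rangle=(3-4|\zeta|^2)\zeta=e^{i\mu}+O(e^{-\ell}).
\end{equation}
Since $W$ is unitary, $\|W|0\rangle-e^{i\mu}|0\rangle\|^2=O(e^{-\ell})$.

It remains to count the other gates. The chain repeats with period $3d+1=O(\ell+\log\sigma)$. Selecting $C^{(j)}$ and $G^{(j)}$ and updating the position therefore take $\operatorname{poly}(\ell,\log(2r\sigma))$ gates per step. Testing for $|\psi\rangle$ takes $O(N)$ gates besides $A^{\pm1}$. The two window states have dimension $O(T)$ and take $O(T)$ gates in total.
\end{proof}

\end{document}
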